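\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Categoricity of $sp$-Homogeneous Orderings]{A Short Proof of the $\Delta_3$ Categoricity Criterion for $sp$-Homogeneous Linear Orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Calvert, Cenzer, Gonzalez, Harizanov, and Ng that determines which $sp$-homogeneous and weakly $sp$-homogeneous linear orderings are relatively $\Delta_3$ categorical. The negative direction comes from two successor-preserving self-embeddings, which replace all calculations with back-and-forth relations. The positive direction comes from one $\Sigma_3$ definition of the infinite blocks. Neither direction passes through the classification of uniform categoricity.
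\end{abstract}

\maketitle

\section{Introduction}

We are concerned with how hard it is to compute isomorphisms between highly symmetric countable linear orderings. A structure is \emph{homogeneous} when all isomorphisms between its finitely generated substructures are restrictions of automorphisms. Following Adams and Cenzer \cite{AC17}, it is \emph{weakly homogeneous} when it becomes homogeneous after naming a finite tuple, called an \emph{exceptional} tuple. A linear ordering $L$ is (\emph{weakly}) \emph{$sp$-homogeneous} if $(L,<,s,p)$ is (weakly) homogeneous. Here $s$ and $p$ send a point to its immediate successor and predecessor, and fix it when the neighbor in question does not exist.

A countable structure is \emph{relatively $\Delta_n$ categorical} if any two copies $\mathcal A$ and $\mathcal B$ of it have an isomorphism that is $\Delta^0_n$ in $\mathcal A\oplus\mathcal B$. The linear orderings with this property were found by Goncharov and Dzgoev \cite{GD80} and Remmel \cite{Rem81} for $n=1$, and by McCoy \cite{McC03} for $n=2$. For $n=3$ there are uncountably many \cite{McC02}. Calvert, Cenzer, Gonzalez, Harizanov, and Ng \cite{CCGHN} introduced $sp$-homogeneity and settled the case $n=3$ for weakly $sp$-homogeneous orderings, as follows. Blocks and the shuffle sums $Sh(S)$ are recalled in Section 2.

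\begin{theorem}[{\cite[Theorems 1.1 and 5.21]{CCGHN}}]\label{main}
A countable weakly $sp$-homogeneous linear ordering $L$ is relatively $\Delta_3$ categorical if and only if it satisfies the following conditions.
\begin{enumerate}
\item No interval is isomorphic to $Sh(S)$, where $S$ contains an infinite block type and infinitely many finite ones, or $S$ contains $\zeta$ and another infinite block type.
\item Let $I$ be an interval isomorphic to $\omega\cdot\eta$, $\omega^*\cdot\eta$, $Sh(\omega,\omega^*)$, $\zeta\cdot\eta$, or a finite sum of these. On each side where $I$ does not reach the end of $L$, it is adjacent to a nonempty interval whose finite blocks have bounded size.
\item No interval isomorphic to $\zeta\cdot\eta$ is adjacent to an interval isomorphic to $Sh(S)$ with $\omega\in S$ or $\omega^*\in S$.
\end{enumerate}
\end{theorem}

The wording differs slightly from that of \cite{CCGHN}. There, (1) ends with ``another finite block.'' This is a misprint: Propositions 5.4 and 5.10 of that paper give the condition above, and the former shows that $Sh(\zeta,1)$ is relatively $\Delta_3$ categorical. In (2) we have made explicit what happens at the ends of $L$, and the adjacent interval may contain infinite blocks. For (3), see Remark \ref{wording}.

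The only earlier proof we know is the original one. It first classifies the \emph{uniformly} relatively $\Delta_3$ categorical orderings, by going through the possible surroundings of each kind of infinite block. The negative cases are handled by finding $3$-free tuples, using Montalb\'an's description \cite{Mon12} of the back-and-forth relation $\leq_2$. Parameters are introduced at the end.

We allow parameters from the start, and we use neither free tuples nor back-and-forth relations. Our main observation is that the failure of any of (1)--(3) makes $L$ isomorphic to a $\Sigma_1$-elementary subordering in which a chosen point has a different block type. The subordering can be made to contain the witnesses to any given $\Sigma_3$ formula, so no such formula defines the orbit of the point. For (1) we trim one block. For (2) and (3) together we fold an interval into the shuffle sum next to it. The only outside result we need, beyond Cantor's argument for dense orderings, is the general theorem on Scott families (Theorem \ref{scott}). We do not reprove the uniform classification.

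Several ingredients have earlier sources. Harrison-Trainor and Ho \cite{HH18} used $\Sigma_1$-elementary self-embeddings to obtain lower bounds for Scott sentences of finitely generated structures, and $\Sigma_1$-elementary suborderings of linear orderings are studied in \cite{CCGH}. Lemma \ref{components} is essentially one direction of \cite[Theorem 2.3]{CCGHN}, and we include a condensed proof. It parallels the description of homogeneous colored orderings in \cite[Lemma 3.1]{ST08}; see \cite{Gon26}. The ideas that long blocks can imitate infinite ones, and that finite blocks can mark the ends of a definable interval, are both present in \cite[Section 5]{CCGHN}.

The paper has three further sections. In Section 2, we split a weakly $sp$-homogeneous ordering into blocks and shuffle sums. In Section 3, we show that (1)--(3) are necessary, and in Section 4, that they are sufficient.

\section{Decomposing Weakly $sp$-Homogeneous Linear Orderings}

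We first fix terminology. All orderings are countable, and an \emph{interval} is any convex subset. Write $x\sim y$ if there are finitely many points between $x$ and $y$. The class $[x]$ is the \emph{block} of $x$. Its \emph{type} is a positive integer, $\omega$, $\omega^*$, or $\zeta$, and a block of type $t$ is a \emph{$t$-block}. The $sp$-substructure generated by a set of points is the union of their blocks.

\begin{definition}
Let $S$ be a nonempty set of block types. Color the rationals by $S$ so that every color is dense, and replace each rational by a block of the type given by its color. The result is the \emph{shuffle sum} $Sh(S)$. We write $t\cdot\eta$ for $Sh(\{t\})$, and we omit braces when listing $S$.
\end{definition}

By Cantor's argument, $Sh(S)$ depends only on $S$ up to isomorphism (see \cite{Ros82}). Each nonempty initial segment of $Sh(S)$ begins with a copy of $Sh(S)$, and likewise for final segments. An interval of $L$ isomorphic to $Sh(S)$ has no endpoints, so it is a union of blocks of $L$.

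Given an exceptional tuple $\bar e$ of $L$, we call the blocks of its entries \emph{exceptional}. The \emph{cells} are the maximal nonempty intervals that avoid these blocks. There are finitely many cells.

\begin{lemma}\label{components}
A weakly $sp$-homogeneous ordering $L$ has an exceptional tuple $\bar e$ for which each cell is partitioned into intervals, called \emph{components}, such that:
\begin{enumerate}
\item[(a)] every component is a finite block or a shuffle sum;
\item[(b)] no block type occurs in two components of the same cell.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with any exceptional tuple $\bar e$, and work inside one cell. By homogeneity, if $B_1<\dots<B_k$ and $B'_1<\dots<B'_k$ are blocks with $B_i\cong B'_i$, then some automorphism fixing $\bar e$ sends each $B_i$ onto $B'_i$.

Suppose that the type $t$ occurs at least twice. Let $J_t$ be the convex hull of the $t$-blocks, and let $S$ be the set of types occurring in $J_t$. By the case $k=1$, there is no first or last $t$-block. Thus, for $u\in S$, some $u$-block lies between two $t$-blocks. By the case $k=1$ every $u$-block does, and by the case $k=2$ there is a $u$-block between any two $t$-blocks. So the $u$-blocks lie in $J_t$ and are coinitial and cofinal there, that is, $J_u=J_t$.

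Now take blocks $D<D'$ in $J_t$ and $u\in S$. By cofinality, there are blocks $E<U<E'$ in $J_t$ with $E\cong D$, $U\cong u$, and $E'\cong D'$. Sending $E,E'$ to $D,D'$ produces a $u$-block between $D$ and $D'$. Hence $J_t\cong Sh(S)$.

Two hulls that share a block, say of type $u$, both equal $J_u$. So the hulls and the remaining single blocks partition the cell, and they satisfy (b). At most three of these single blocks are infinite. Add a point of each such block, in each cell, to $\bar e$. The tuple remains exceptional, and both (a) and (b) now hold.
\end{proof}

From here on, $L$ is weakly $sp$-homogeneous, and $\bar e$ and the components are as in Lemma \ref{components}. Since there are three infinite block types, \emph{only finitely many components contain an infinite block}.

\begin{remark}\label{wording}
Condition (3) in \cite{CCGHN} speaks of any infinite type in $S$. The copy of $\zeta\cdot\eta$ must then be taken maximal, because $\zeta\cdot\eta\cong\zeta\cdot\eta+\zeta\cdot\eta$, and this gives the same condition as ours. Indeed, if $\zeta\cdot\eta$ is adjacent to $Sh(S)$ and $\zeta\in S$, then by (b) their common boundary is inside one component. This forces $S=\{\zeta\}$, so the copy was not maximal.
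\end{remark}

\section{Self-Embeddings and Forbidden Intervals}

In this section, we prove that the three conditions are necessary. Formulas are infinitary formulas in the language $\{<\}$. A \emph{Scott family} over a finite tuple $\bar c$ is a set of formulas with parameters $\bar c$ such that every tuple satisfies one of them, and tuples satisfying the same one are automorphic. We use the following theorem of Ash, Knight, Manasse, and Slaman \cite{AKMS} and Chisholm \cite{Chi90}; see also \cite[Chapter 10]{AK00}. For a structure with no computable copy, the first assertion is obtained by relativizing to any one copy.

\begin{theorem}\label{scott}
A relatively $\Delta_3$ categorical countable structure has a Scott family of $\Sigma_3$ formulas over some finite tuple. Conversely, a countable structure with a c.e.\ Scott family of computable $\Sigma_3$ formulas over a finite tuple is relatively $\Delta_3$ categorical.
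\end{theorem}

\begin{definition}
An order embedding $f\colon L\to L$ is \emph{tight} if it maps each block onto an interval and fixes any endpoints that $L$ has.
\end{definition}

\begin{lemma}\label{stable}
Suppose that $L$ has a Scott family of $\Sigma_3$ formulas over $\bar c$. Then each $a\in L$ belongs to a finite set $F$ with the following property: if $f$ is tight, fixes $\bar c$, and has $F$ in its range, then $[f^{-1}(a)]\cong[a]$.
\end{lemma}

\begin{proof}
Let $f$ be tight with range $M$. A finite set $X\subseteq M$ cuts $L$ into open intervals. By tightness, each of these either is contained in $M$ or has infinitely many points in $M$. So every finite tuple from $L$ has a copy in $M$ with the same order type over $X$. Thus existential formulas with parameters in $M$ pass from $L$ down to $M$, and therefore so do $\Pi_2$ formulas. Since $f\colon L\to M$ is an isomorphism, this says that
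\[
L\models\psi(f(\bar u))\ \Longrightarrow\ L\models\psi(\bar u)
\qquad\text{for every $\Pi_2$ formula $\psi$.}
\]

Now choose a formula of the Scott family that holds of $a$. It has a disjunct $\exists\bar y\,\psi(x,\bar y,\bar c)$, with $\psi$ a $\Pi_2$ formula, such that $L\models\psi(a,\bar b,\bar c)$ for some $\bar b$. Let $F$ consist of $a$ and $\bar b$. For $f$ as in the statement, we get $L\models\psi(f^{-1}(a),f^{-1}(\bar b),\bar c)$. Hence $f^{-1}(a)$ is automorphic to $a$.
\end{proof}

\begin{proposition}\label{necessary}
If $L$ has a Scott family of $\Sigma_3$ formulas over some finite $\bar c$, then $L$ satisfies \textup{(1)--(3)}.
\end{proposition}

\begin{proof}
We begin with (1), where we trim a block. Suppose that $J\cong Sh(S)$ violates (1). Passing to a subinterval, we may assume that $J$ avoids $\bar c$. If $S$ contains infinitely many finite types, let $B$ be any infinite block of $J$. Otherwise, let $B$ be a $\zeta$-block of $J$. Take $a\in B$, and take $F$ from Lemma \ref{stable}.

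There is an interval $B'\subseteq B$ containing $F\cap B$ whose type is in $S$ and differs from that of $B$. It is a long finite interval in the first case, and a copy of $\omega$ or $\omega^*$ in the second. Deleting $B\setminus B'$ from $J$ leaves another copy $J'$ of $Sh(S)$. Extend an isomorphism $J\to J'$ by the identity outside $J$. The resulting $f$ is tight, fixes $\bar c$, and has $F$ in its range. But $[f^{-1}(a)]\cong B'\not\cong[a]$, a contradiction. So (1) holds.

\medskip

Next, suppose that (2) or (3) fails, by symmetry on the right side. We claim that $L$ has an interval $J+R$, where $J$ is a shuffle sum of infinite blocks and $R$ is a nonempty union of blocks, such that:
\begin{enumerate}
\item[(i)] either all blocks of $R$ are finite, or $J\cong\zeta\cdot\eta$ and $R$ has no $\zeta$-block;
\item[(ii)] $R$ has no first block, and for each $n$, every nonempty initial segment of $R$ contains a block with at least $n$ points.
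\end{enumerate}

If (3) fails, take the two intervals that violate it. Here $R$ has no $\zeta$-block by (1).

If (2) fails for $I$, let $J$ be the last summand of $I$, and let $X$ be the part of $L$ above $I$. Every nonempty initial segment of $X$ contains arbitrarily large finite blocks. In particular, $X$ has no first block. Consider the exceptional blocks and the components that contain an infinite block. These are finitely many intervals, and by (1) each has a bound on its finite blocks. So none of them contains a nonempty initial segment of $X$, and by convexity each of them avoids one. Let $R$ be a nonempty initial union of blocks of $X$ that avoids them all. Then $R$ has only finite blocks, and the claim follows.

\medskip

We now fold $J+R$ into $J$. Shorten $J$ from the left and $R$ from the right so that $J+R$ contains no entry of $\bar c$ and no endpoint of $L$. Take $a\in J$, take $F$ from Lemma \ref{stable}, and shorten $R$ again so that it avoids $F$. All of this can be done while keeping the properties in the claim.

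Let $B_1<\dots<B_k$ be the blocks of $J$ that meet $F$. By (i), every block of $R$ embeds as an interval in every block of $J$. By (ii), working from right to left, we can choose blocks $C_1<\dots<C_k$ in $R$ so large that $C_i$ embeds as an interval of $B_i$ containing $F\cap B_i$.

The blocks of $J$ are ordered like the rationals, with each of their types dense. So the forth half of Cantor's argument extends $C_i\mapsto B_i$ to a strictly increasing map $g$ from the blocks of $J+R$ to the blocks of $J$, which preserves the type of every block of $J$. Embed each block $C$ of $J+R$ as an interval of $g(C)$, using the embeddings already chosen for the $C_i$. Extend by the identity outside $J+R$.

The resulting $f$ is tight, fixes $\bar c$, and has $F$ in its range. But $f^{-1}(a)\in R$, and by (i) no block of $R$ is isomorphic to $[a]$. This contradicts Lemma \ref{stable}.
\end{proof}

\section{Defining the Infinite Blocks}

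In this section, we assume that $L$ satisfies (1)--(3) and build a Scott family over $\bar e$. All formulas here are computable and may mention $\bar e$.

Let $\ell(x)$ and $r(x)$, with values in $\mathbb N\cup\{\infty\}$, count the points of $[x]$ to the left and to the right of $x$. Adjacency is $\Pi_1$, so the relations
\[
x\sim y,\qquad \ell(x)\geq k,\qquad r(x)\geq k,\qquad |[x]|\geq k
\]
are $\Sigma_2$, uniformly in $k\in\mathbb N$. Hence each cell is $\Pi_2$ definable, and $\ell(x)=k$, $r(x)=k$, and $|[x]|=k$ are uniformly $\Sigma_3$. What remains is to recognize the infinite blocks.

\begin{lemma}\label{frame}
Each component $J$ that contains an infinite block is included in a $\Sigma_3$ definable union of blocks $K_J$ whose finite blocks have bounded size. Moreover, if $\zeta$ occurs in $J$, then no other infinite type occurs in $K_J$.
\end{lemma}

\begin{proof}
Let $C$ be the cell of $J$. Suppose that $Q$ is a component of $C$ which has no finite block and is not last in $C$. By (1), $Q$ is one of the four shuffle sums in (2). So $Q$ is followed by a nonempty interval $X\subseteq C$ that meets blocks of only finitely many types. By Lemma \ref{components}(b), $X$ meets only finitely many components. The first of these immediately follows $Q$. It has an initial segment inside $X$, so its finite blocks have bounded size.

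We can therefore walk to the right from $J$, one component at a time, and stop as soon as the current component contains a finite block or is last in $C$. The walk ends, since at most three components of $C$ have no finite block. Walk to the left in the same way, and let $K_J$ be the union of all the components visited, including $J$. Its finite blocks have bounded size, by (1) for $J$ and by the previous paragraph for the other components.

Let $Q$ be the last component of $K_J$. If $Q$ is not last in $C$, it contains a block of some finite size $n$. The $n$-blocks of $C$ all lie in $Q$ and are cofinal there. So a point $x\in C$ is in $Q$ or to its left exactly when
\[
\exists y\,\bigl(y\in C\ \wedge\ x\leq y\ \wedge\ |[y]|=n\bigr).
\]
Thus $K_J$ is defined by the conjunction of $x\in C$, this formula, and its analogue on the left. On a side where $K_J$ reaches the end of $C$, we omit the corresponding formula. This definition is $\Sigma_3$.

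Finally, suppose that $\zeta$ occurs in $J$. By (1), no other infinite type does. If $J$ has a finite block, then $K_J=J$. Otherwise $J\cong\zeta\cdot\eta$. A component of $C$ adjacent to $J$ then has only finite blocks, by (3) and Lemma \ref{components}, and the walk stops there.
\end{proof}

\begin{proposition}\label{sufficient}
The ordering $L$ has a c.e.\ Scott family of computable $\Sigma_3$ formulas over $\bar e$.
\end{proposition}

\begin{proof}
Let $N$ bound the sizes of the finite blocks in the finitely many sets $K_J$. Then $[x]$ is infinite if and only if
\[
\bigvee_{i}\,(x\sim e_i)\ \vee\ \bigvee_J\,\bigl(x\in K_J\ \wedge\ |[x]|>N\bigr),
\]
where $i$ ranges over the indices with $[e_i]$ infinite, and $J$ over the components containing an infinite block. Keeping only those $[e_i]$ and $J$ in which $\zeta$ occurs gives a definition of $[x]\cong\zeta$. Both definitions are $\Sigma_3$.

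It follows that $(\ell(x),r(x))=(k,m)$ is $\Sigma_3$, uniformly in $k,m\in\mathbb N\cup\{\infty\}$. Indeed, if exactly one of $k,m$ is infinite, we say that $[x]$ is infinite and give the finite value. If both are infinite, we say that $[x]\cong\zeta$.

Consider all formulas in tuples $\bar x$ that specify:
\begin{itemize}
\item the pair $(\ell(x_i),r(x_i))$ for each $i$;
\item the order type of $\bar x\bar e$;
\item the number of points, finite or $\infty$, between each two entries of $\bar x\bar e$.
\end{itemize}
Each condition in the last item is $\Sigma_2$ or $\Pi_2$. We include these formulas whether or not they are realized in $L$, so they form a c.e.\ set of computable $\Sigma_3$ formulas. Every tuple satisfies one of them.

Suppose that $\bar a$ and $\bar b$ satisfy the same one. The last two items show that $\bar a\bar e\mapsto\bar b\bar e$ induces an increasing bijection between the blocks met by these tuples, and that it preserves distances within each block. By the first item, it extends to an isomorphism on each of these blocks. So it extends to an isomorphism of the generated $sp$-substructures. Since $\bar e$ is exceptional, it extends to an automorphism of $L$.
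\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $L$ is relatively $\Delta_3$ categorical, then (1)--(3) hold by Theorem \ref{scott} and Proposition \ref{necessary}. The converse follows from Proposition \ref{sufficient} and Theorem \ref{scott}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC17} F. Adams and D. Cenzer, \emph{Computability and categoricity of weakly ultrahomogeneous structures}, Computability \textbf{6} (2017), 365--389.

\bibitem{AK00} C. J. Ash and J. F. Knight, \emph{Computable Structures and the Hyperarithmetical Hierarchy}, Elsevier, 2000.

\bibitem{AKMS} C. Ash, J. Knight, M. Manasse, and T. Slaman, \emph{Generic copies of countable structures}, Ann. Pure Appl. Logic \textbf{42} (1989), 195--205.

\bibitem{CCGH} W. Calvert, D. Cenzer, D. Gonzalez, and V. Harizanov, \emph{Generically computable linear orderings}, arXiv:2401.14598.

\bibitem{CCGHN} W. Calvert, D. Cenzer, D. Gonzalez, V. Harizanov, and K. M. Ng, \emph{$sp$-Homogeneous linear orderings}, arXiv:2509.25005.

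\bibitem{Chi90} J. Chisholm, \emph{Effective model theory vs.\ recursive model theory}, J. Symbolic Logic \textbf{55} (1990), 1168--1191.

\bibitem{GD80} S. S. Goncharov and V. D. Dzgoev, \emph{Autostability of models}, Algebra and Logic \textbf{19} (1980), 28--37.

\bibitem{Gon26} D. Gonzalez, \emph{Enumerative combinatorics of homogeneous linear orderings}, arXiv:2604.14255.

\bibitem{HH18} M. Harrison-Trainor and M.-C. Ho, \emph{On optimal Scott sentences of finitely generated algebraic structures}, Proc. Amer. Math. Soc. \textbf{146} (2018), 4473--4485.

\bibitem{McC02} C. McCoy, \emph{Partial results in $\Delta^0_3$-categoricity in linear orderings and Boolean algebras}, Algebra and Logic \textbf{41} (2002), 295--305.

\bibitem{McC03} C. McCoy, \emph{$\Delta^0_2$-categoricity in Boolean algebras and linear orderings}, Ann. Pure Appl. Logic \textbf{119} (2003), 85--120.

\bibitem{Mon12} A. Montalb\'an, \emph{Counting the back-and-forth types}, J. Logic Comput. \textbf{22} (2012), 857--876.

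\bibitem{Rem81} J. B. Remmel, \emph{Recursively categorical linear orderings}, Proc. Amer. Math. Soc. \textbf{83} (1981), 387--391.

\bibitem{Ros82} J. G. Rosenstein, \emph{Linear Orderings}, Academic Press, 1982.

\bibitem{ST08} S. Torrez\~ao de Sousa and J. K. Truss, \emph{Countable homogeneous coloured partial orders}, Dissertationes Math. \textbf{455} (2008).

\end{thebibliography}

\end{document}
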